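# A Short Potential Proof for Dynamic Load Balancing under Restricting Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein, Bhattacharya, Kiss and Saranurak showed that a $(1+\varepsilon)$-approximate fractional load balancing can be maintained under edge deletions and job insertions in near-linear total time. We replace their history-graph analysis by one half-page lemma, which tracks the sum over machines of price times load. We also give a short, self-contained proof of their integral theorem. Finally, we show that the same potential handles general mixed packing–covering LPs under restricting updates.

## 1. Introduction

Let $G=(J\cup M,E)$ be a bipartite graph of jobs and machines, with job weights $w_j\in[1,W]$. A *fractional assignment* is a vector $y\ge 0$ on $E$ with $\sum_i y_{ji}=1$ for every job $j$. It puts load $\sum_j w_jy_{ji}$ on machine $i$. Let $\mathrm{OPT}_f$ and $\mathrm{OPT}$ be the smallest maximum load of a fractional and of an integral assignment, respectively.

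A *restricting update* deletes an edge, or inserts a job together with its edges. Such updates never decrease $\mathrm{OPT}_f$. Let $n$ be the final number of vertices and $m$ the number of edges ever present. We assume that every job keeps at least one edge, since otherwise no assignment exists from then on. Arithmetic operations have unit cost, and $\tilde O$ hides powers of $\log(nW/\varepsilon)$.

**Theorem 1.** *Under restricting updates, a deterministic algorithm explicitly maintains a fractional assignment of maximum load at most $(1+\varepsilon)\mathrm{OPT}_f$, in total time*
$$O\big(m\,\varepsilon^{-3}\log^2(n/\varepsilon)\log(nW)\big).$$

**Theorem 2.** *Under restricting updates, a randomized algorithm maintains an integral assignment of maximum load at most $(1+\varepsilon)\mathrm{OPT}_f+w_{\max}\le(2+\varepsilon)\mathrm{OPT}$, where $w_{\max}\le W$ is the largest current weight. Its total time is $m\cdot\mathrm{poly}(\log(nW)/\varepsilon)$ with high probability, even against an adaptive adversary.*

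### Previous results

Bhattacharya, Kiss and Saranurak [BKS23] solved mixed packing–covering LPs, and hence fractional load balancing, under the opposite, *relaxing*, updates. They left restricting updates open.

Theorems 1 and 2 are due to Bernstein, Bhattacharya, Kiss and Saranurak [BBKS26]. Theorem 1 is their main result, for which their analysis gives time $\tilde O(m/\varepsilon^5)$. Theirs is the only earlier proof I know.

Their algorithm, adapted from [ALPZ21], repeatedly raises integer levels of jobs and machines. The difficulty is to show that levels stay polylogarithmic, because deletions can remove the load that made a machine rise. To show this, they build a history graph with a node for each vertex and level. They bound its flow from both sides on average over long suffixes of levels, discard edges of tiny flow, and run an expansion argument on level sets.

### What is new

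- **The proof of Theorem 1 (Section 2).** We keep their algorithm, up to parameters, and replace the whole analysis by Lemma 3. It uses one potential, Jensen's inequality and weak duality. It does not need their rule that machines move before jobs, and it saves a factor $\varepsilon^{-2}$ in the running time.
- **The proof of Theorem 2 (Section 3).** We round by maintaining the single invariant $g\le\lceil f\rceil$ between an integral flow and a fractional flow. This removes the dynamic slots, buckets and interval trees that [BBKS26] builds on [KLS23].
- **An extension (Section 4).** The same potential answers the open question of [BKS23]. This section is not needed for Theorems 1 and 2.

Exponential prices combined with weak duality are a standard tool; see, for example, [AAFPW97]. A related weighting of loads by powers of vertex "pressures" appears in the accuracy analysis of [DDGW26] for core numbers. No result from these papers is assumed below.

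Throughout, $\varepsilon\le 1/20$ and $a=1+\varepsilon$. We prove approximation ratios $1+O(\varepsilon)$, and rescaling $\varepsilon$ gives the stated ones.

## 2. Proof of Theorem 1

Let $L=\lceil\log_a(|M|/\varepsilon)\rceil$. Then $a^L\ge|M|/\varepsilon$ and $L\ge1/\varepsilon$.

### A run with capacity $C$

Every vertex $v$ has an integer level $\ell(v)$. Machines start at level $0$. A job gets level $-L$ when it is inserted, and the jobs present at the start of the run count as inserted at that moment. For the current edges, put
$$x_{ji}=a^{\ell(j)-\ell(i)},\qquad x(j)=\sum_i x_{ji},\qquad \lambda_i=\sum_j w_jx_{ji}.$$

At the start and after each update, apply the following rules in any order until neither applies.

- **Boost.** If a job $j$ has $x(j)\le 1/a$, increase $\ell(j)$ by one.
- **Whack.** If a machine $i$ has $\lambda_i>C$, increase $\ell(i)$ by one.

The run **aborts** as soon as a machine reaches level $L^2$.

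A new job has $x(j)\le|M|a^{-L}\le1$. Afterwards only boosts increase $x(j)$, and they leave it at most $1$. So at all times
$$x(j)\le1,\quad\text{and hence}\quad \ell(j)\le\ell(i)\ \text{ for every current edge } ji.\tag{1}$$

In particular, each vertex rises at most $L^2+L$ times. We store the values $x_{ji}$, $x(j)$, $\lambda_i$ and a list of the vertices to which a rule applies. A machine is initialized when its first edge is seen. Raising $v$ takes time $O(\deg v)$, so a run takes time $O(mL^2)$.

### The key lemma

**Lemma 3.** *If the run aborts, then $\mathrm{OPT}_f\ge(1-4\varepsilon)\,C$ at that moment.*

*Proof.* Define $\delta>0$ by $(1+\delta)^L=a$. Then $\delta\le\varepsilon/L\le\varepsilon^2$. Give each vertex the *price* $p_v=(1+\delta)^{\ell(v)}$, so that $x_{ji}=(p_j/p_i)^L$. Let
$$P=\sum_i p_i,\qquad D=\sum_j w_jp_j,\qquad \Phi=\sum_i p_i\lambda_i .$$
Before any job is inserted, $P=|M|$ and $D=\Phi=0$.

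By (1) and the concavity of $s\mapsto s^{1-1/L}$, a job $j$ contributes to $\Phi$ the amount
$$w_j\sum_i p_ix_{ji}\;=\;w_jp_j\sum_i x_{ji}^{1-1/L}\;\le\; w_jp_j\deg(j)^{1/L}\;\le\; a\,w_jp_j.\tag{2}$$

There are four kinds of events. Prices below are those just before the event.

- *Deleting an edge* lowers $\Phi$ and changes neither $P$ nor $D$.
- *Inserting $j$* raises $D$ by $w_jp_j$. By (2), it raises $\Phi$ by at most $a\,w_jp_j$.
- *Boosting $j$* raises $D$ by $\delta w_jp_j$. It multiplies the contribution of $j$ by $1+\varepsilon$, so by (2) it raises $\Phi$ by at most $\varepsilon a\,w_jp_j$.
- *Whacking $i$* raises $P$ by $\delta p_i$. It multiplies the term $p_i\lambda_i>p_iC$ by $(1+\delta)/a$, so it lowers $\Phi$ by at least $(\varepsilon-\delta)Cp_i/a$.

Sum over all events, using $\varepsilon/\delta\ge1$ and $\varepsilon-\delta\ge\varepsilon(1-\varepsilon)$:
$$0\;\le\;\Phi\;\le\;\frac{\varepsilon}{\delta}\Big(aD-\frac{1-\varepsilon}{a}\,C\,(P-|M|)\Big).\tag{3}$$

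Now consider the moment of the abort. Some machine has price $(1+\delta)^{L^2}=a^L\ge|M|/\varepsilon$, so $P-|M|\ge(1-\varepsilon)P$.

Let $y^*$ be an optimal fractional assignment of the current graph. By (1), $p_j\le p_i$ on every current edge, so
$$D=\sum_{ji\in E}w_jy^*_{ji}\,p_j\;\le\;\sum_{ji\in E}w_jy^*_{ji}\,p_i\;\le\;\mathrm{OPT}_f\cdot P .$$

Substituting these two bounds into (3) gives
$$\mathrm{OPT}_f\ge\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^2C\ge(1-4\varepsilon)C.\qquad\blacksquare$$

### Finishing the proof

Start with $C=1/|M|$, which is at most $\mathrm{OPT}_f$ once there is a job. Whenever a run aborts, multiply $C$ by $a$ and start a new run on the current graph. Since $\mathrm{OPT}_f$ never decreases, Lemma 3 shows that we always have
$$C\le \frac{a}{1-4\varepsilon}\,\mathrm{OPT}_f .\tag{4}$$
As $\mathrm{OPT}_f\le nW$, there are $O(\varepsilon^{-1}\log(nW))$ runs. Each costs $O(mL^2)$, which gives the claimed time.

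After each update is processed, $1/a<x(j)\le1$ for all jobs and $\lambda_i\le C$ for all machines. Thus $y_{ji}=x_{ji}/x(j)$ is a fractional assignment with $y\le ax$. Every assignment $y\le ax$ has maximum load at most $aC\le(1+8\varepsilon)\mathrm{OPT}_f$.

These quotients are the output in [BBKS26]. We can also store an assignment $y\le ax$ explicitly. After each update, set $y_e=0$ on every edge whose $x$-value is new or has changed. Then refill each deficient job greedily, from a list of its edges with $y_e<ax_e$. Each refill step finishes a job or removes an edge from its list, and an edge joins a list only when $x_e$ is new or has changed. So this costs $O(1)$ per change to $x$. Theorem 1 follows. $\blacksquare$

## 3. Proof of Theorem 2

We round the vector $x$ of Section 2. Let $U=\tilde O(m/\varepsilon^3)$ bound the number of times a value $x_{ji}$ is created, changed or deleted, restarts included. The rounding is a black box: its only requirement on $x$ is that $1/a\le x(j)\le 1$ after each update.

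Three ideas are borrowed. Controlling the number of heavy jobs on each machine comes from Shmoys and Tardos [ST93]. Augmenting along random walks comes from Goel, Kapralov and Khanna [GKK10]. The bound on the walk length adapts the geometric-decay argument of [BBKS26].

### The invariant

Give job $j$ the *class* $k(j)=\lfloor\log_a w_j\rfloor$, and let $K=\lfloor\log_aW\rfloor$. Build a network with a sink $t$ and, for each machine $i$, a chain
$$(i,K)\to(i,K-1)\to\dots\to(i,0)\to t .$$
For each edge $ji$, add the arc $j\to(i,k(j))$. Nonnegative values on these job arcs extend uniquely to a flow from the jobs to $t$.

Let $f$ be the extension of $a^2x$. Let $g$ be the extension of our current integral assignment, which may temporarily leave jobs unassigned. On the arc leaving $(i,k)$, the flow $g$ counts the jobs of class at least $k$ assigned to $i$. We maintain
$$g\le\lceil f\rceil\quad\text{on every arc.}\tag{5}$$

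### The invariant bounds the load

For $0<u\le w_{\max}$, put $k=\max\{0,\lfloor\log_au\rfloor\}$. A job of weight at least $u$ has class at least $k$, and a job of class at least $k$ has weight greater than $u/a$. Applying (5) to the arc leaving $(i,k)$ gives
$$\#\{j\text{ assigned to }i:\ w_j\ge u\}\;\le\;1+a^2\sum_{j:\ aw_j>u}x_{ji}.$$

Integrating over $u\in(0,w_{\max}]$ shows that the integral load of $i$ is at most $w_{\max}+a^3\lambda_i$. By (4), this is at most $w_{\max}+(1+O(\varepsilon))\mathrm{OPT}_f$. Both $w_{\max}$ and $\mathrm{OPT}_f$ are at most $\mathrm{OPT}$, so the claimed load bounds follow.

### When $x$ changes

Process the changed values one at a time, treating an absent edge as having value $0$. When $x_{ji}$ changes, unassign $j$. Then unassign the two heaviest jobs on $i$, or all of them if there are fewer than two.

On each arc of the chain of $i$, the flow $f$ falls by at most $a^2<2$, while $g$ falls by at least $2$ or becomes $0$. On the changed job arc, $g=0$. So (5) is preserved. Counting new jobs too, we need to assign a job at most $4U$ times in total.

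### Assigning a job

Once all changes of an update are processed, assign the unassigned jobs one at a time. Let $j_0$ be such a job.

Form a weighted digraph by keeping the arcs with $f>g$ and reversing the arcs with $f<g$. Give each the weight $h=|f-g|$. Write $\mathrm{in}(v)$ and $\mathrm{out}(v)$ for the weighted degrees.

At a chain node, flow conservation gives $\mathrm{in}=\mathrm{out}$. At a job, $f$ sends at least $a$ and $g$ sends at most $1$. Hence $\mathrm{out}-\mathrm{in}\ge\varepsilon$ and $\mathrm{in}\le1$ there. Since $g$ sends nothing from $j_0$, we obtain
$$\mathrm{out}(j)\ge a\cdot\mathrm{in}(j)\ \text{ for every job }j,\qquad \mathrm{out}(j_0)\ge1.\tag{6}$$

Walk from $j_0$, choosing each outgoing arc with probability proportional to $h$, and stop at $t$. The walk cannot get stuck, because $\mathrm{out}\ge\mathrm{in}$ at every node other than $t$. Erase its cycles and push one unit of $g$ along the resulting path.

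An arc used forwards had $g<f$, so $g+1\le\lceil f\rceil$. An arc used backwards had $g>f\ge0$, so $g-1\ge0$. Thus $g$ remains a nonnegative integral flow satisfying (5). The outflow of $j_0$ becomes $1$, and the outflows of the other jobs are unchanged. So $g$ is an assignment covering one more job.

### The walk is short

Let $X_s$ be the position after $s$ steps, and let $N_s$ count the visits to jobs among $X_1,\dots,X_s$. For $v\ne t$, define
$$q_s(v)=\mathbb E\big[a^{N_s}\,\mathbf 1\{X_s=v\}\big].$$
We claim that $q_s(v)\le\mathrm{out}(v)$. For $s=0$ this follows from (6). Put $c_v=a$ for jobs and $c_v=1$ for chain nodes. By induction,
$$q_{s+1}(v)=c_v\sum_{u\to v,\ u\neq t}q_s(u)\,\frac{h(u,v)}{\mathrm{out}(u)}\;\le\; c_v\,\mathrm{in}(v)\;\le\;\mathrm{out}(v).$$

Between visits to jobs, the walk moves in one direction along one chain. So a walk that has not stopped after $r(K+2)$ steps has made at least $r$ such visits. By the claim, this happens with probability at most
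$$a^{-r}\sum_v\mathrm{out}(v)\;\le\;a^{-r}\sum_{\text{arcs}}(f+g)\;\le\;3n(K+2)\,a^{-r}.$$
The last step holds because each job sends at most $a^2+1\le3$ units in $f+g$, along paths of at most $K+2$ arcs.

Each walk uses fresh randomness, so the bound holds conditionally on the entire past. It therefore holds against an adaptive adversary. Take $r=O(\varepsilon^{-1}\log(nU(K+2)))$ and apply a union bound over the at most $4U$ walks. With high probability, every walk has $\tilde O(\varepsilon^{-2})$ steps.

For the implementation, each node keeps its outgoing arcs in a balanced tree with partial sums, and each machine keeps its jobs in a heap. Sampling or modifying an arc then takes $O(\log n)$ time. A change of $x_{ji}$ or an unassignment modifies at most $K+2$ arcs. The total time is $\tilde O(U/\varepsilon^2)$ with high probability. $\blacksquare$

## 4. Extension to mixed packing–covering LPs

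Let $A$ and $B$ be nonnegative matrices on the same columns, with $n$ rows and columns in total. Their nonzero entries always lie in $[1/W,W]$, and $m$ positions are ever nonzero. A restricting update raises an entry of $A$ or lowers an entry of $B$.

**Theorem 4.** *Under $T$ restricting updates, a deterministic algorithm maintains $z\ge0$ with $Az\le e^{9\varepsilon}\mathbf 1$ and $Bz\ge\mathbf 1$, until it correctly reports that the system $x\ge0$, $Ax\le\mathbf 1$, $Bx\ge\mathbf 1$ is infeasible. Its total time is $\tilde O(m/\varepsilon^2+T)$.*

Restricting changes to right-hand sides in $[1/W,W]$ reduce to this case. Rescale a row whenever its right-hand side has moved by a factor $1+\varepsilon$.

*Proof.* Index the rows of $A$ by $i\in M$, the rows of $B$ by $j$, and the columns by $k$. Report infeasibility if a row of $B$ is ever zero. Discard the columns that are initially zero in $B$, and add the constraints $x_k/W\le1$ to $A$. Neither step affects feasibility, and still $|M|\le n$.

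**Algorithm.** Put
$$\eta=\frac{\varepsilon}{nW},\qquad L=\Big\lceil\frac{\ln(2W/\eta)}{\varepsilon}\Big\rceil,\qquad\delta=\frac{\varepsilon}{L}.$$
Start with prices $p_i=1$ and $p_j=1/(nW^2)$. Write $P=\sum_ip_i$ and $D=\sum_jp_j$. Define
$$u_k=\sum_ip_iA_{ik},\qquad v_k=\text{the largest value so far of }\sum_jp_jB_{jk},\qquad x_k=\eta\,(v_k/u_k)^L .$$
The output $z_k$ is a copy of $x_k$, refreshed whenever their ratio leaves $[e^{-\varepsilon},e^\varepsilon]$.

Repeat the following steps while one applies, and report infeasibility as soon as $P\ge|M|/\varepsilon$.

- **Whack.** If some $(Az)_i>e^{9\varepsilon}$, multiply $p_i$ by $1+\delta$.
- **Boost.** Otherwise, if some $(Bz)_j<1$, multiply $p_j$ by $1+\delta$.

**The analogue of (1).** A step multiplies $u_k$ or $v_k$ by at most $1+\delta$. So throughout the step, $x_k$ stays within a factor $e^{2\varepsilon}$ of the value $z_k$ had before it.

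Initially $v_k\le1/W\le u_k$, so $x_k\le\eta$. Only boosts raise $x_k$, and just before a boost $z_k\le e^{9\varepsilon}W$. Hence $x_k\le e^{11\varepsilon}W\le2W$ always. By the choice of $L$,
$$v_k\le e^\varepsilon u_k.\tag{7}$$

**Potential.** Let $\Phi=\sum_ip_i(Ax)_i=\eta\sum_kv_k^Lu_k^{1-L}$. Then
$$\frac{\partial\Phi}{\partial u_k}=-(L-1)x_k,\qquad \frac{\partial\Phi}{\partial v_k}=L\eta\Big(\frac{v_k}{u_k}\Big)^{L-1}\le L(x_k+\eta).$$
Initially $\Phi\le\eta\sum_kv_k\le\varepsilon D$. The events affect $\Phi$ as follows.

- An update leaves each $v_k$ unchanged and does not lower any $u_k$. So it does not raise $\Phi$.
- A whack raises each $u_k$ by $A_{ik}\Delta P$. So it lowers $\Phi$ by at least $(L-1)e^{7\varepsilon}\Delta P$.
- A boost raises each $v_k$ by at most $B_{jk}\Delta D$. So it raises $\Phi$ by at most $L(e^{2\varepsilon}+\varepsilon)\Delta D\le Le^{3\varepsilon}\Delta D$.

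Since $\Phi\ge0$ and $L\ge 1/\varepsilon$, we get $(1-\varepsilon)e^{4\varepsilon}(P-|M|)\le D$. If $x^*$ is currently feasible, then (7) gives
$$D\le\sum_kv_kx^*_k\le e^\varepsilon\sum_ku_kx_k^*\le e^\varepsilon P .$$
If also $P\ge|M|/\varepsilon$, these bounds imply $(1-\varepsilon)^2e^{3\varepsilon}\le1$, which is false. So a report of infeasibility is correct.

**Time.** We always have $P\le2n/\varepsilon$ and $u_k\le WP$. Also $p_j\le Wv_k$ whenever $B_{jk}\neq0$. Together with (7), this shows that all prices and all $u_k,v_k$ stay within a factor $(nW/\varepsilon)^{O(1)}$ of their initial values. None of them ever decreases.

Between two refreshes of $z_k$, one of $u_k,v_k$ grows by a factor $e^\delta$. Thus each price and each $z_k$ changes $\tilde O(\varepsilon^{-2})$ times. Such a change costs $\tilde O(1)$ per nonzero entry of its row or column. An update costs a further $\tilde O(1)$. $\blacksquare$
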